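\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.75cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cc}{\mathbb C}
\newcommand{\zz}{\mathbb Z}
\newcommand{\nn}{\mathbb N}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fl}{\mathfrak l}
\newcommand{\bi}{\mathbf i}
\newcommand{\bm}{\mathbf m}
\newcommand{\bn}{\mathbf n}
\newcommand{\bp}{\mathbf p}
\newcommand{\by}{\mathbf y}
\newcommand{\one}{\mathbf 1}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\std}{\mathrm{std}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\supp}{supp}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
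\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\title[Differential forms and highest-weight characters]{Differential forms on unipotent groups and positive formulas for highest-weight characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Leslie wrote the product of a character of $G_2$ and the deformed Weyl denominator as a sum over the crystal $\B(\lam+\rho)$, together with an error term indexed by resonant Mirkovi\'c--Vilonen polytopes. For every semisimple Lie algebra and every long word, we construct a formula with no error term in which each contribution is the Poincar\'e polynomial of a space of leading terms of differential forms. The contributions are positive, are bounded by an explicit product, and obey a finite local rule. Away from codimension two they equal the $p$-adic integrals over Mirkovi\'c--Vilonen cycles.

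We recover Tokuyama's contributions in type $A$ and find a closed form for $G_2$. Outside types $A$ and $C$, we prove that no positive contributions obeying our bound can depend on the boxing and circling pattern alone.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $\fg$ be a complex semisimple Lie algebra, with positive roots $\Phi^+$, simple roots $\al_i$ and fundamental weights $\Lam_i$ for $i\in I$. Let $\chi_\lam$ be the irreducible character of highest weight $\lam=\sum\lam_i\Lam_i$. A long word $\bi=(i_1,\dots,i_N)$, that is, a reduced word for $w_0$, lists the positive roots as $\be_k=s_{i_1}\cdots s_{i_{k-1}}\al_{i_k}$. It also identifies each crystal $\B(\lam)$ with a set of Lusztig data $\bm\in\nn^N$, where $\nn=\zz_{\ge0}$. Put $\wt\bm=\sum m_k\be_k$. A \emph{Tokuyama-type formula} is an identity
\begin{equation}\label{eq:tok}
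\prod_{\al\in\Phi^+}(1+t\tau^{-\al})\,\chi_\lam(\tau)=\sum_{\bm\in\B(\lam+\rho)}G_\lam(\bm)\,\tau^{\lam-\wt\bm},\qquad G_\lam(\bm)\in\zz[t].
\end{equation}

The bare existence of such an identity says little, since each coefficient on the left may be shared at will among the data of the right weight. What matters is how the contributions behave. In type $A$, Tokuyama's contributions \cite{Tok} have nonnegative coefficients and are read off from the position of $\bm$ relative to the boundary of the crystal. They factor along Levi subalgebras, degenerate term by term to Weyl's formula, and are $p$-adic integrals. We construct contributions with properties of this kind for all $\fg$ and $\bi$.

\subsection{Tokuyama-type formulas and MV integrals}
At $t=-q^{-1}$ the left side of \eqref{eq:tok} is a normalized spherical Whittaker function on the dual $p$-adic group \cite{CS}. McNamara \cite{McN} split the defining integral into pieces indexed by all $\bm\in\nn^N$, or equivalently by Mirkovi\'c--Vilonen (MV) cycles. We write these pieces as $I_\lam(\bm)\tau^{\lam-\wt\bm}$ and call $I_\lam(\bm)$ the \emph{MV integral}. For the Gelfand--Tsetlin word in type $A$, the MV integrals are Tokuyama's contributions.

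Leslie \cite{Les} evaluated them for $G_2$ and $\bi=(2,1,2,1,2,1)$. He found that infinitely many resonant data outside $\B(\lam+\rho)$ contribute, and showed that most of these terms cancel. His main theorem \cite[Theorem 1.8]{Les} is \eqref{eq:tok} for $G_2$ with an additional sum over totally resonant families, for which he found no canonical place in the crystal.

Formulas for other individual types are due to Hamel and King \cite{HK} in type $C$ and to Friedberg and Zhang \cite{FZ} in type $B$. A formula for $G_2$ in string data, with corrections given by a list of cases, was conjectured in \cite{FGG} and proved in \cite{DeF}. Kim and Lee \cite{KL} treat all types, using $\B(\lam)\otimes\B(\rho)$ in place of $\B(\lam+\rho)$.

\subsection{Main results}
There are irredundant finite sets $L_i$ of integral linear forms such that
\[
\B(\lam)=\{\bm\in\nn^N:\ \ell(\bm)\le\lam_i\text{ for all }i\in I,\ \ell\in L_i\}.
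\]
For $\bm\in\B(\lam+\rho)$, an index $k$ is \emph{circled} if $m_k=0$, and $\ell\in L_i$ is \emph{boxed} if $\ell(\bm)=\lam_i+1$. Together these make up the \emph{pattern} of $\bm$. Using an invariant inner product on weights, put
\[
\la\bm,\bn\ra=\sum_k(\be_k,\be_k)m_kn_k+2\sum_{j<k}(\be_j,\be_k)m_jn_k .
\]
For $\ell\in L_i$, define a vector $\xi_\ell$ by the triangular system $\la\xi_\ell,\cdot\,\ra=(\al_i,\al_i)\,\ell$. Let $\Xi\subset\cc^N$ be the span of the $\xi_\ell$ with $\ell$ boxed. The \emph{standard contribution} is
\[
G^\std_\lam(\bm)=\begin{cases}t^{\dim\Xi}(1+t)^{|\supp\bm|-\dim\Xi}&\text{if }\Xi\subset\cc^{\supp\bm},\\0&\text{otherwise.}\end{cases}
\]
It depends only on the pattern.

The left side of \eqref{eq:tok} is the graded character of a space of polynomial differential forms on a maximal unipotent group. We define $G_\lam(\bm)$ to count, by degree, the leading terms of exponent $\bm$ in this space (Definition \ref{def:G}). Inequalities between polynomials are always meant coefficientwise.

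\begin{Thm}\label{thm:main}
For every $\fg$, every long word $\bi$ and every dominant $\lam$, the polynomials $G_\lam(\bm)$ vanish outside $\B(\lam+\rho)$ and satisfy \eqref{eq:tok}. There is a constant $C$, depending only on $\fg$ and $\bi$, such that the following hold for $\bm\in\B(\lam+\rho)$.
\begin{enumerate}
\item[(a)] $0\le G_\lam(\bm)\le G^\std_\lam(\bm)$.
\item[(b)] $G_\lam(\bm)$ depends only on the numbers $\min\{m_k,C\}$ and $\min\{\lam_i+1-\ell(\bm),C\}$, $\ell\in L_i$.
\item[(c)] If $\bi$ begins with a long word of a standard Levi subalgebra, then $G_\lam(\bm)$ factors accordingly (Proposition \ref{prop:levi}).
\item[(d)] At $t=0$, $G_\lam$ is the indicator function of $\B(\lam)$. If $\lam+\rho-\wt\bm=w(\lam+\rho)$ with $w\in W$, then $G_\lam(\bm)=t^{l(w)}$. Otherwise $G_\lam(\bm)\in(1+t)\,\nn[t]$.
\item[(e)] $G_\lam(\bm)=G^\std_\lam(\bm)$ under either of the following conditions:
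\begin{enumerate}
\item[(i)] $\ell(\bm)\le\lam_i-C$ for all $i$ and all $\ell\in L_i$;
\item[(ii)] all $m_k\ge C$, and $|\ell(\bm)-\ell'(\bm)|\ge C$ for all $i$ and all distinct $\ell,\ell'\in L_i$.
\end{enumerate}
In both cases its value at $t=-q^{-1}$ is $I_\lam(\bm)$, if the residue characteristic is large.
\end{enumerate}
\end{Thm}

By (b), one finite table gives the contributions for all $\lam$. For $\lam=n\rho$, part (e) covers all but $O(n^{N-2})$ of the $(n+2)^N$ terms. For the Gelfand--Tsetlin word, the $G_\lam(\bm)$ are Tokuyama's contributions (Corollary \ref{cor:typeA}).

In Leslie's case we compute every contribution. Let $\fg$ have type $G_2$ with $\al_1$ short, and let $\bi=(2,1,2,1,2,1)$. By \cite[\S5.1]{Les}, $L_2=\{\ell_1,\dots,\ell_5\}$ and $L_1=\{\ell_6\}$, where
\begin{equation}\label{eq:g2forms}
\begin{aligned}
\ell_1&=m_1+m_2+m_3-m_5-m_6,&\qquad \ell_4&=m_4+m_5-m_6,\\
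\ell_2&=m_2+2m_3-m_5-m_6,& \ell_5&=m_5,\\
\ell_3&=2m_3+m_4-m_5-m_6,& \ell_6&=m_6.
\end{aligned}
\end{equation}
Put $s_k=\lam_i-\ell_k(\bm)$ for $\ell_k\in L_i$. Write $[\,\cdot\,]$ for the indicator of a condition, and let
\[
\Gamma(s,m)=[s\ge0]+t\,[s\ge-1,\ m\ge1]
\]
be Tokuyama's factor.

\begin{Thm}\label{thm:g2}
In this case, for all $\bm\in\B(\lam+\rho)$,
\[
G_\lam(\bm)=\prod_{k=1}^6\Gamma(s_k,m_k)-t(1+t)\,\Gamma(s_1,m_1)\,D(\bm),
\]
where $D(\bm)=0$ unless $s_3=s_4=0$, and then
\[
D(\bm)=[m_3>0]\,\Gamma(\max\{s_2,s_5\},m_2)\,\Gamma(s_6,m_6)+[s_2=s_5=0,\ m_6>0].
\]
\end{Thm}

Thus the whole error term of \cite{Les} is absorbed. Here $C=2$ suffices in (b), and the exponent $N-2$ above is attained. The ideal statement would have $C=1$ in (b), so that the pattern decides the contribution. This is false outside the types treated by Tokuyama and by Hamel and King.

\begin{Thm}\label{thm:no}
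Let $\fg$ be simple and not of type $A$ or $C$, and let $\bi$ be any long word.
\begin{enumerate}
\item[(a)] For every dominant $\lam$, the standard contributions fail to satisfy \eqref{eq:tok}.
\item[(b)] No contributions $G'$ that depend only on the pattern and obey $0\le G'\le G^\std$ satisfy \eqref{eq:tok} for all $\lam$.
\end{enumerate}
\end{Thm}

\begin{Rem}
Each $G_\lam(\bm)$ can be found by row reduction, but we obtain closed forms only in the two cases above. Our proof of Theorem \ref{thm:main}(b) gives no bound on $C$. We do not treat covering groups.
\end{Rem}

\begin{Rem}
Our space of forms is Kostant's cochain complex \cite{Kos}. Taking leading terms of functions in this way underlies Caldero's toric degenerations \cite{Cal}, and the standard contribution is modelled on Danilov's description of forms on toric varieties \cite{Dan}. Writing Kostant's boundary operator through a Poisson structure, as we do in Section \ref{sec:kostant}, is an idea of Lu and Evens \cite{Lu,EL}. For relatives of Lemma \ref{lem:xi} in simply-laced types, see \cite{Rei,Zel,GKS}.
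\end{Rem}

\section{Canonical bases and Lusztig data}

\subsection{Coordinates}
Let $U$ be the unipotent group whose Lie algebra $\fn$ is generated by the Chevalley generators $E_i$. Let $E_{\be_k}$ be the classical limits of Lusztig's root vectors. The factorization
\[
u=\exp(x_1E_{\be_1})\cdots\exp(x_NE_{\be_N})
\]
gives $\cc[U]=\cc[x_1,\dots,x_N]$, and the monomials $x^\bm$ are dual to the PBW basis. We say that $x^\bm$ has weight $\wt\bm$. Let $e_1,\dots,e_N$ be the standard basis of $\zz^N$. Write $\bm>\bn$ if the first nonzero entry of $\bm-\bn$ is positive, and let $\nu(f)$ be the largest exponent occurring in $f\ne0$.

Let $y_i:U\to\cc$ be the homomorphism with $y_i(\exp zE_j)=\delta_{ij}z$. The decomposition $U=(\ker y_i)\exp(\cc E_i)$ makes $\cc[U]$ a polynomial ring in $y_i$ over $\cc[\ker y_i]$. Write $\deg_if$ for the degree in $y_i$, and $\bar f$ for the top homogeneous component when $i$ is understood. For a word with $\be_N=\al_i$, this is the grading by degree in $x_N=y_i$.

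\subsection{The dual canonical basis}
Let $g_\bm\in\cc[U]$ be the dual canonical basis element with Lusztig datum $\bm$, and put $\ep_i(\bm)=\deg_ig_\bm$. We use the following known facts.
\begin{enumerate}
\item[(C1)] The leading term of $g_\bm$ is $x^\bm$ \cite[\S4]{Kim}.
\item[(C2)] $\deg_i\sum c_\bm g_\bm=\max\{\ep_i(\bm):c_\bm\neq0\}$. The corresponding Kashiwara operator $\tilde f_i$ satisfies $\bar g_{\tilde f_i\bm}=y_i\bar g_\bm$ \cite[\S14.3]{Lus}, \cite[\S5]{Kas}. If $\be_N=\al_i$, then $\ep_i(\bm)=m_N$ and $\tilde f_i\bm=\bm+e_N$. Changes of word are continuous and piecewise linear \cite{BZ}, so $\tilde f_i\bm-\bm$ is bounded for every word.
\item[(C3)] The space $V_\lam=\{f:\deg_if\le\lam_i\text{ for all }i\}$ is the irreducible module of highest weight $\lam$ (Borel--Weil). Here $U$ acts by left translation, and a function of weight $\ga$ contributes $\tau^{\lam-\ga}$ to $\chi_\lam$. The crystal $\B(\lam)$ is the set of $\bm$ with $g_\bm\in V_\lam$.
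\item[(C4)] $\ep_i=\max_{\ell\in L_i}\ell$ for a finite set $L_i$ of integral linear forms \cite[\S3]{BZ}, \cite[Theorem 4.4]{Les}. We take $L_i$ minimal. Then for each $\ell\in L_i$ the cone $\sigma_\ell\subset\mathbb R_{\ge0}^N$ on which $\ell$ attains the maximum has nonempty interior.
\item[(C5)] Let $\Delta_\lam\in V_\lam$ be a lowest weight vector. Then $\nu(\Delta_\rho)=\one=(1,\dots,1)$, since the corresponding MV polytope is the Weyl polytope of $\rho$ \cite{Kam}.
\item[(C6)] There is a Poisson bracket on $\cc[U]$ such that, in the coordinates of \emph{every} long word,
\[
\{x_j,x_k\}=(\be_j,\be_k)x_jx_k+P_{jk}(x_{j+1},\dots,x_{k-1})\qquad(j<k).
\]
This is the semiclassical limit of the dual Levendorskii--Soibelman formula \cite[\S4]{Kim}; see also \cite{ElLu}.
\end{enumerate}
From (C1), (C2) and (C4) we get
\begin{equation}\label{eq:fun}
\ell(\nu(f))\le\deg_if\qquad(f\ne0,\ \ell\in L_i).
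\end{equation}
In particular $\ell(\one)\le1$, by (C5).

\subsection{The vector attached to an inequality}

\begin{Lem}\label{lem:xi}
Let $\ell\in L_i$. If $\bn$ and $\tilde f_i\bn$ both lie in $\sigma_\ell$, then $\tilde f_i\bn=\bn+\xi_\ell$. Consequently $\xi_\ell\in\zz^N$, $\ell(\xi_\ell)=1$ and $\wt\xi_\ell=\al_i$.
\end{Lem}

\begin{proof}
Put $\xi=\tilde f_i\bn-\bn$, which has weight $\al_i$. For a lattice point $\bp\in\sigma_\ell$ set $g=g_\bn$, $g'=g_{\bn+\xi}$, $h=g_\bp$ and
\[
\phi=g\{h,g'\}-g'\{h,g\}-\kappa\,gg'h,\qquad \kappa=(\al_i,\wt\bp-\ell(\bp)\al_i).
\]
Apply (C6) to a word with $\be_N=\al_i$. The bracket is a sum of parts of degrees $0$ and $-1$ in $y_i$, and the first part sends $(\bar h,y_i)$ to $\kappa\bar hy_i$. Since $\bar g'=y_i\bar g$, the top components cancel and $\deg_i\phi<\ell(2\bn+\xi+\bp)$.

Now apply (C6) to $\bi$. It gives
\[
\{x^\bp,x^\bn\}=\big((\wt\bp,\wt\bn)-\la\bn,\bp\ra\big)x^{\bp+\bn}+\text{lower terms}.
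\]
So no exponent of $\phi$ exceeds $2\bn+\xi+\bp$, and the coefficient there is $(\al_i,\al_i)\ell(\bp)-\la\xi,\bp\ra$. This vanishes by \eqref{eq:fun}. The points $\bp$ span $\cc^N$, so $\xi=\xi_\ell$. By (C2), any $\bn$ deep inside $\sigma_\ell$ meets the hypothesis, which gives the last assertion.
\end{proof}

\section{Leading terms of differential forms}

\subsection{The contributions}
Let $\Omega=\Omega(U)$ be the algebra of polynomial differential forms, and let $\Theta\cong\bigwedge\fn^*$ be the subalgebra of right-invariant forms. Then $\Omega=\cc[U]\otimes\Theta$. Set
\[
\Omega_\lam=V_\lam\otimes\Theta\subset\Omega .
\]
Identify $e_k$ with $dx_k/x_k$, so that $dx^\bm=x^\bm\bm$. Every form has a unique expansion
\[
\om=\sum_{\bm\in\nn^N}x^\bm\eta_\bm,\qquad \eta_\bm\in\textstyle\bigwedge\cc^{\supp\bm}.
\]
The term $x^\bm\eta_\bm$ has weight $\wt\bm$. Let $\nu(\om)$ be the largest exponent that occurs.

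\begin{Def}\label{def:G}
Let $\E_\lam(\bm)\subset\bigwedge\cc^{\supp\bm}$ be the space of coefficients $\eta_\bm$ of those $\om\in\Omega_\lam$ having no exponent larger than $\bm$. Put
\[
G_\lam(\bm)=\sum_pt^p\dim\E^p_\lam(\bm).
\]
\end{Def}

The space $\Omega_\lam$ is graded by degree and weight, and its graded character is the left side of \eqref{eq:tok}. Passing to leading terms preserves this character. So \eqref{eq:tok} holds if we sum over all $\bm\in\nn^N$.

Extend the grading by $y_i$ to $\Omega=\Omega(\ker y_i)\otimes\Omega(\cc)$ by giving $dy_i$ degree one. Then $d$ preserves this grading. Right translation by $\exp(zE_i)$ fixes $\Theta$ and acts by $y_i\mapsto y_i+z$. A form lies in $\Omega_\lam$ exactly when, for each $i$, its translate has degree at most $\lam_i$ in $z$. Therefore $\om\in\Omega_\lam$ if and only if, for each $i$,
\begin{equation}\label{eq:crit}
\deg_i\om\le\lam_i+1,\text{ and the component of degree }\lam_i+1\text{ is divisible by }dy_i .
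\end{equation}

\subsection{Support and the standard bound}
The main step is to extend \eqref{eq:fun} to forms.

\begin{Lem}\label{lem:key}
For $0\ne\om\in\Omega$ and $\ell\in L_i$, we have $\ell(\nu(\om))\le\deg_i\om$.
\end{Lem}

\begin{proof}
We may assume that $\om$ is a $p$-form, with leading term $x^\bm\eta$. The lattice points of $\sigma_\ell$ span $\cc^N$, so we can choose $\bn_1,\dots,\bn_{N-p}$ among them with $\eta\wedge\bn_1\wedge\dots\wedge\bn_{N-p}\neq0$. Write
\[
\om\wedge dg_{\bn_1}\wedge\dots\wedge dg_{\bn_{N-p}}=h\,dx_1\wedge\dots\wedge dx_N .
\]
Leading terms give $\nu(h)+\one=\bm+\sum\bn_j$. A nowhere vanishing volume form on affine space is unique up to a scalar, so $dx_1\wedge\dots\wedge dx_N$ is homogeneous of degree one in $y_i$. Hence
\[
\ell(\bm)+\sum\ell(\bn_j)=\ell(\nu(h))+\ell(\one)\le\deg_ih+1\le\deg_i\om+\sum\ep_i(\bn_j).
\]
Since $\ep_i(\bn_j)=\ell(\bn_j)$, the lemma follows.
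\end{proof}

By Lemma \ref{lem:key} and \eqref{eq:crit}, $\E_\lam(\bm)=0$ outside $\B(\lam+\rho)$. This proves \eqref{eq:tok}. For $\bm\in\B(\lam+\rho)$, put
\[
\E^\std_\lam(\bm)=\{\eta\in\textstyle\bigwedge\cc^{\supp\bm}:\ \xi\wedge\eta=0\text{ for all }\xi\in\Xi\}.
\]
This equals $\det\Xi\wedge\bigwedge\cc^{\supp\bm}$ if $\Xi\subset\cc^{\supp\bm}$, and is zero otherwise. Its Poincar\'e polynomial is thus $G^\std_\lam(\bm)$, and the next result is Theorem \ref{thm:main}(a).

\begin{Prop}\label{prop:upper}
$\E_\lam(\bm)\subset\E^\std_\lam(\bm)$.
\end{Prop}

\begin{proof}
Let $\om\in\Omega_\lam$ have leading term $x^\bm\eta$, and let $\ell\in L_i$ be boxed. Take $\bn$ as in Lemma \ref{lem:xi}, and put $g=g_\bn$, $g'=g_{\bn+\xi_\ell}$ and $\zeta=g\,dg'-g'dg$. The leading term of $\zeta$ is $x^{2\bn+\xi_\ell}\xi_\ell$. Its top component in $y_i$ is $\bar g^2dy_i$, of degree $2\ell(\bn)+1$. By \eqref{eq:crit},
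\[
\deg_i(\zeta\wedge\om)\le2\ell(\bn)+\lam_i+1<\ell(2\bn+\xi_\ell+\bm).
\]
Lemma \ref{lem:key} now forces $\xi_\ell\wedge\eta=0$.
\end{proof}

Suppose that there are exactly $N$ inequalities $\ell_1,\dots,\ell_N$, and that $m_k$ is the first variable occurring in $\ell_k$. Then the first nonzero entry of $\xi_{\ell_k}$ is the $k$th. So these vectors are independent, and $\Xi\not\subset\cc^{\supp\bm}$ if some $\ell_k$ is boxed while $k$ is circled. With $s_k=\lam_i-\ell_k(\bm)$ for $\ell_k\in L_i$, we obtain
\begin{equation}\label{eq:tri}
G_\lam(\bm)\le G^\std_\lam(\bm)\le\prod_k\Gamma(s_k,m_k).
\end{equation}

\begin{Cor}\label{cor:typeA}
In type $A$ with $\bi=(1,2,1,3,2,1,\dots)$, $G_\lam(\bm)$ is Tokuyama's contribution.
\end{Cor}

\begin{proof}
The positive roots are indexed by pairs $a<b$, ordered by $b$ and then by $a$. The inequalities are the Gelfand--Tsetlin conditions $\sum_{c\ge b}m_{ac}-\sum_{c>b}m_{a+1,c}\le\lam_a$, so \eqref{eq:tri} applies. Tokuyama's theorem says that the products in \eqref{eq:tri} satisfy \eqref{eq:tok}; see \cite{Tok} and \cite[\S8]{McN}. So do the $G_\lam(\bm)$, and equality follows.
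\end{proof}

\subsection{Locality}
Multiplication by $g_\bn$ gives
\begin{equation}\label{eq:mono}
\E_\lam(\bm)\subset\E_{\lam+\mu}(\bm+\bn)\qquad(\bn\in\B(\mu)).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Let $r(\lam,\bm)$ be the vector of nonnegative integers with entries $m_k$ and $\lam_i+1-\ell(\bm)$. Suppose that $r(\lam,\bm)\le r(\lam',\bm')$ entrywise. Then $\bn=\bm'-\bm$ lies in $\nn^N$, and $0\le\ep_i(\bn)\le\lam_i'-\lam_i$. By \eqref{eq:mono}, $\E_\lam(\bm)\subset\E_{\lam'}(\bm')$.

Let $\cc[z]$ have one variable for each entry of $r$. The spaces $z^{r(\lam,\bm)}\E_\lam(\bm)$ generate a submodule of $\cc[z]\otimes\bigwedge\cc^N$. By Hilbert's basis theorem, finitely many of them, say $z^{r_j}\E_j$, already generate it. Together with the inclusion just proved, this gives
\[
\E_\lam(\bm)=\sum_{j:\ r_j\le r(\lam,\bm)}\E_j ,
\]
where the comparison is entrywise. Take $C$ at least as large as every entry of every $r_j$.
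\end{proof}

\subsection{Levi subalgebras}

\begin{Prop}\label{prop:levi}
Suppose that $(i_1,\dots,i_k)$ is a long word of a standard Levi subalgebra $\fl$. Write $\bm=(\bm',\bm'')$ with $\bm'\in\nn^k$, and put $\mu=\lam-\wt(0,\bm'')$. If $\mu$ is dominant for $\fl$, then
\[
G_\lam(\bm)=G^{\fl}_\mu(\bm')\,G_\lam(0,\bm'').
\]
Otherwise $G_\lam(\bm)=0$.
\end{Prop}

\begin{proof}
By convexity of the order on $\Phi^+$, the product of the first $j$ root subgroups is a group on which $x_j$ is a character. So right translation changes $x_j$ by a function of $x_{j+1},\dots,x_N$. Hence the Lie derivative along a left-invariant vector field strictly lowers exponents.

Factor $u=u'u''$ in $U=U'U''$, where $U'$ comes from the first $k$ roots. Then
\[
du\,u^{-1}=du'\,u'^{-1}+\operatorname{Ad}(u')(du''\,u''^{-1}).
\]
The components of the two summands generate algebras $\Theta'$ and $\Theta''$ with $\Theta=\Theta'\otimes\Theta''$. The space $M=V_\lam\otimes\Theta''$ lies in $\cc[U']\otimes\Omega(U'')$. Under left translation by $U'$, it is the restriction of the $\fl$-module $V_\lam\otimes\bigwedge(\operatorname{Lie}U'')^*$. Its $U'$-invariants lie in $\Omega(U'')$. Choose a homogeneous basis of them with linearly independent leading terms.

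Each vector $\phi$ of this basis is a highest weight vector for $\fl$, of weight $\mu$ say. It gives a $U'$-equivariant embedding $\jmath:V^\fl_\mu\to M$ with $\jmath(1)=\phi$, and $M$ is the direct sum of the images. Such a map is determined by its values at $u'=1$. Therefore
\[
\jmath(f)=f\phi+\sum_z(R_zf)\,\psi_z ,
\]
where $\psi_z\in\Omega(U'')$ and the $R_z$ are left-invariant differential operators on $U'$ without constant term. Extend $\jmath$ linearly over $\Theta'$. Left-invariant vector fields kill $\Theta'$, so the same formula holds with $f$ replaced by $\om'\in\Omega^\fl_\mu$. By the first paragraph, the leading term of $\jmath(\om')$ is the product of the leading terms of $\om'$ and $\phi$.

Let $\om'$ run through a homogeneous basis of $\Omega_\mu^\fl$ with independent leading terms. As $\phi$ varies, we obtain such a basis of $\Omega_\lam$, and counting its leading terms gives the result.
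\end{proof}

In rank one, $\Omega_\mu$ is spanned by $x^m$ and $x^mdx$ for $0\le m\le\mu$. Thus $G_\mu(m)=\Gamma(\mu-m,m)$.

\section{The boundary operator and Weyl's formula}\label{sec:kostant}

Put $\iota_\pi=\sum_{j<k}\{x_j,x_k\}\,\iota_{\partial/\partial x_j}\iota_{\partial/\partial x_k}$. Let $H(\mu)$ be the vector field acting on functions of weight $\ga$ by the scalar $(\mu,\ga)$. On forms of weight $\ga$, define
\[
\partial_\lam=\iota_\pi d-d\,\iota_\pi+\iota_{H(\ga-2\lam-2\rho)}.
\]
This operator does not depend on the word. Define a linear form on $\cc^N$ by
\[
a_{\lam,\bm}(\bn)=\la\bn,\bm\ra-2(\lam+\rho,\wt\bn).
\]
If $\be_N=\al_i$, then
\begin{equation}\label{eq:aN}
a_{\lam,\bm}(e_N)=(\al_i,\al_i)(m_N-\lam_i-1).
\end{equation}

\begin{Lem}\label{lem:del}
The operator $\partial_\lam$ preserves $\Omega_\lam$. With $a=a_{\lam,\bm}$, we have
\[
\partial_\lam(x^\bm\eta)=x^\bm\iota_a\eta+\text{lower terms}.
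\]
\end{Lem}

\begin{proof}
Write $\partial_\lam=\partial'+\partial''$, where $\partial''$ comes from the polynomials $P_{jk}$ in (C6). It strictly lowers exponents. Cartan's formula gives $\iota_X\iota_Yd-d\,\iota_X\iota_Y=\iota_X\mathcal L_Y-\mathcal L_X\iota_Y$. Apply this to the fields $x_j\partial/\partial x_j$. We find that $\partial'$ acts on $x^\bm\eta$ by contraction with the linear form
\[
e_k\longmapsto\sum_{j>k}(\be_k,\be_j)m_j-\sum_{j<k}(\be_j,\be_k)m_j+(\wt\bm-2\lam-2\rho,\be_k)=a(e_k).
\]

To check \eqref{eq:crit} for a given $i$, use a word with $\be_N=\al_i$. No $P_{jk}$ involves $x_N$, so $\partial''$ commutes with translation in $x_N$ and preserves the condition. The operator $\partial'$ preserves exponents. By \eqref{eq:aN}, it also preserves divisibility by $e_N$ when $m_N=\lam_i+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(d)]
The claim at $t=0$ follows from (C1) and (C3). The weight $w(\lam+\rho)-\rho$ occurs exactly once in $V_\lam\otimes\bigwedge\fn^*$, in degree $l(w)$ \cite{Kos}. This settles the extremal data.

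For any other $\bm\in\B(\lam+\rho)$ we have
\[
a(\bm)=|\lam+\rho-\wt\bm|^2-|\lam+\rho|^2\ne0 .
\]
Both $d$ and $\partial_\lam$ preserve $\Omega_\lam$. Hence $\E_\lam(\bm)$ is stable under $\bm\wedge$ and $\iota_a$, whose anticommutator is $a(\bm)$. It follows that $\E_\lam(\bm)\cong\bigwedge(\cc\bm)\otimes(\E_\lam(\bm)\cap\ker\iota_a)$.
\end{proof}

The same operator turns one-forms into derivations of the graded ring $R=\bigoplus_\mu V_\mu$. We will use this to show that certain leading terms cannot occur.

\begin{Lem}\label{lem:der}
Let $\be_N=\al_i$, and suppose that $e_N\in\E_\lam(\bm)$. Then $R$ has a derivation $X$ that maps $V_\mu$ to $V_{\mu+\lam}$ and raises weights by $\wt\bm$, with the following property. If $f\in V_\mu$ has leading term $x^\bn$, then
\[
Xf=(n_N-\mu_i)\,x^{\bm+\bn}+\text{lower terms}.
\]
\end{Lem}

\begin{proof}
Choose a homogeneous one-form $\om\in\Omega_\lam$ with leading term $x^\bm e_N$. For $f\in V_\mu$ of weight $\ga$, put
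\[
(\al_i,\al_i)\,Xf=\partial_{\lam+\mu}(f\om)-f\,\partial_\lam\om=\iota_\pi(df\wedge\om)+f\,\iota_{H(\ga-2\mu)}\om .
\]
The last expression satisfies the Leibniz rule on $R$. The other claims follow from the middle expression, Lemma \ref{lem:del} and \eqref{eq:aN}.
\end{proof}

\section{Comparison with the MV integrals}

We now prove Theorem \ref{thm:main}(e). In view of Proposition \ref{prop:upper}, the equality $G_\lam(\bm)=G_\lam^\std(\bm)$ requires only that we construct enough forms.

\subsection{Construction of forms}
Assume (i), so that nothing is boxed. For $S\subset\supp\bm$, put $\bn=\bm-\sum_{k\in S}e_k$. The form $g_\bn\bigwedge_{k\in S}dx_k$ has leading term $x^\bm\bigwedge_{k\in S}e_k$. Its degree in $y_i$ exceeds $\ep_i(\bm)$ by a bounded amount, so it lies in $\Omega_\lam$ when $C$ is large.

Assume (ii). Let $\ell^i\in L_i$ attain the maximum at $\bm$, and put $\xi^i=\xi_{\ell^i}$. Let $J$ be the set of $i$ for which $\ell^i$ is boxed. The $\xi^i$ have distinct simple roots as weights, so $\dim\Xi=|J|$. Put $K=N+|I|+2$ and $\bn=\lfloor\bm/K\rfloor$. Write $\bm$ as the sum of the $K$ lattice points
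\[
\bn,\qquad \bn+e_k\ \ (1\le k\le N),\qquad\bn+\xi^i\ \ (i\in I),\qquad\bn',
\]
where $\bn'$ is the remainder. These points and the $\tilde f_i\bn$ are within bounded distance of $\bm/K$. For large $C$ they therefore lie in every $\sigma_{\ell^i}$, and $\tilde f_i\bn=\bn+\xi^i$. Let $g$ be the product of the $K$ corresponding basis elements. For $S\subset\{1,\dots,N\}$, put
\[
\om=g\,\bigwedge_{i\in J}d\log\frac{g_{\bn+\xi^i}}{g_\bn}\ \wedge\ \bigwedge_{k\in S}d\log\frac{g_{\bn+e_k}}{g_\bn}.
\]
On expansion, each term is a product of the $K$ factors with some replaced by their differentials. So $\om$ is a polynomial form, and $\deg_i\om\le\ell^i(\bm)$. Its component of degree $\ell^i(\bm)$ is given by the same expression in the top components. For $i\in J$ this contains the factor $d\log y_i$. Thus \eqref{eq:crit} holds. The coefficients of these forms at $\bm$ are $\bigwedge_J\xi^i\wedge\bigwedge_Se_k$, and they span $\E_\lam^\std(\bm)$.

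\subsection{The integrals}
We recall what is needed from \cite{McN} and \cite[\S\S3--4]{Les}, labelling the simple roots to match (C3). The number $I_\lam(\bm)$ is $(1-q^{-1})^{|\supp\bm|}$ times the mean of $\psi(\sum_i\varpi^{\lam_i}\mathfrak s_i)$ over a cell $C^\bi(\bm)$. Here $\varpi$ is a uniformizer, $\psi$ has conductor the ring of integers, and the $\mathfrak s_i$ are the simple root coordinates. On the cell, $\operatorname{val}\mathfrak s_i\ge-\ep_i(\bm)$ \cite[Theorem 7.8]{McN}. If all $m_k>0$, the cell has coordinates $b_k$ of valuation $m_k$. In these, $\mathfrak s_i$ is a Laurent polynomial with positive integer coefficients whose tropicalization is $-\ep_i$ \cite[Theorem 3.2, Proposition 4.3, Theorem 4.4]{Les}.

Under (i) the mean is $1$, as required. Under (ii) each $\mathfrak s_i$ has a unique monomial of least valuation. For large residue characteristic, $\operatorname{val}\mathfrak s_i=-\ep_i(\bm)$ on the whole cell. The compact adjoint torus preserves the cell and its measure, and it scales the $\mathfrak s_i$ by independent units. Averaging over it, each $i\in J$ gives a factor $-1/(q-1)=t/(1+t)$, and each other $i$ gives $1$. So $I_\lam(\bm)=t^{|J|}(1+t)^{N-|J|}$. This completes the proof of Theorem \ref{thm:main}.\qed

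\begin{Cor}\label{cor:count}
For $\lam=n\rho$, all but $O(n^{N-2})$ elements of $\B(\lam+\rho)$ satisfy (i) or (ii).
\end{Cor}

\begin{proof}
Any other element lies within bounded distance of a hyperplane $\ell=n$, and also of one of finitely many hyperplanes through the origin. For large $n$ these two cannot be parallel. Since $\B(\lam+\rho)$ has diameter $O(n)$, the bound follows.
\end{proof}

\section{A closed Tokuyama-type formula for $G_2$}

We use the notation of Theorem \ref{thm:g2}. The roots $\be_1,\dots,\be_6$ are
\[
\al_2,\quad\al_1+\al_2,\quad3\al_1+2\al_2,\quad2\al_1+\al_2,\quad3\al_1+\al_2,\quad\al_1 .
\]
They are the coroots of the roots in \cite[\S5]{Les}, and our $s_3$ is written $2s_3-s_4$ there. From the definition,
\[
\xi_{\ell_2}=3e_2-e_3,\qquad\xi_{\ell_5}=e_5-3e_6,\qquad\xi_{\ell_6}=e_6 .
\]
Let $G'_\lam(\bm)$ be the right side of the formula in Theorem \ref{thm:g2}. We show that $G\le G'$, and then that $G'$ satisfies \eqref{eq:tok}. Together these give $G=G'$.

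\subsection{Seven functions}
We have $g_{e_k}=x_k$, so $\deg_2x_k=1,2,1,1,0$ for $k=2,\dots,6$. For
\[
\bn=e_2+e_6,\quad e_2+e_4,\quad e_4+e_6,\quad e_3+e_5,
\]
there is exactly one smaller exponent of the same weight. It must occur in $g_\bn$, because $\ep_2(\bn)=0,1,0,1$ is less than $\deg_2x^\bn$. Rescaling coordinates does not change the spaces $\E_\lam(\bm)$. After rescaling $x_4,x_3,x_5$, these four basis elements are proportional to
\[
Z=x_2x_6-x_4,\qquad P=x_2x_4-x_3,\qquad Q=x_4x_6-x_5,\qquad A=x_3x_5-x_4^3 .
\]
The coefficient in $A$ is forced, since cancellation of top components in $Z,P,Q$ gives $\bar x_3\bar x_5=\bar x_4^3$. Put
\begin{align*}
F&=(PQ-A)/x_4=x_2x_4x_6-x_2x_5-x_3x_6+x_4^2,\\
S&=ZP-x_2F=x_2^2x_5-2x_2x_4^2+x_3x_4,\\
T&=ZQ-x_6F=x_3x_6^2-2x_4^2x_6+x_4x_5 .
\end{align*}
Using $x_2Q+x_6P=F+x_4Z$ we find $ST=Z^2A+x_4F^2$, that is,
\begin{equation}\label{eq:rel}
ST=Z^2A+PQF-AF .
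\end{equation}
The defining expressions bound $\deg_2$, and $\deg_1$ is the degree in $x_6$. So each function $f$ below lies in $V_\mu$ for the listed $\mu=(\mu_1,\mu_2)$. We put $u_j=\mu_2-\ell_j(\nu(f))$.
\[
\begin{array}{c|c|c|c}
f&\nu(f)&\mu&(u_2,u_3,u_4,u_5)\\\hline
F&e_2+e_4+e_6&(1,0)&(0,0,0,0)\\
A&e_3+e_5&(0,1)&(0,0,0,0)\\
Q&e_4+e_6&(1,0)&(1,0,0,0)\\
P&e_2+e_4&(0,1)&(0,0,0,1)\\
Z&e_2+e_6&(1,0)&(0,1,1,0)\\
S&2e_2+e_5&(0,1)&(0,2,0,0)\\
T&e_3+2e_6&(2,0)&(0,0,2,0)
\end{array}
\]

\subsection{Two obstructions}
Put $\by=-e_3+3e_4-e_5$ and $h(\bn)=n_5-n_3$. The first obstruction comes from comparing two charts related by $x_3x_5=A+x_4^3$, as for an exchange relation in a cluster algebra \cite{BFZ}.

\begin{Lem}\label{lem:wall}
If $m_1=0$ and $s_3=s_4=0$, then $\by\wedge\iota_h\eta=0$ for all $\eta\in\E_\lam(\bm)$.
\end{Lem}

\begin{proof}
Note that $h(\bm)=0$. Let $\om\in\Omega_\lam$ have leading term $x^\bm\eta$. It involves neither $x_1$ nor $dx_1$. The variables $x_2,\dots,x_6$ are Laurent polynomials in $x_4,P,Q,A,x_5$, and also in $x_4,P,Q,A,x_3$. The leading exponents of the first five functions are a basis of $\zz e_2\oplus\dots\oplus\zz e_6$. Let $z^\bn$ be the Laurent monomial in them that corresponds to $\bn$; the exponent of $x_5$ in it is $h(\bn)$. Identifying $\bn$ with $d\log z^\bn$, expand $\om=\sum z^\bn\theta_\bn$.

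We claim that the largest exponent in this expansion is $\bm$, that $\theta_\bm=\eta$, and that every exponent satisfies $\ell_4(\bn)\le\lam_2+1$. Multiply by a monomial $z^\bp$ that makes the exponents of all five functions positive in every term. The term indexed by $\bn$ becomes a polynomial form with leading term $x^{\bn+\bp}\theta_\bn$. This proves the first two claims. Each of the five functions satisfies $\deg_2=\ell_4\circ\nu$, so that term has $\deg_2\le\ell_4(\bn+\bp)$. By subtraction, the sum of the terms with $\ell_4(\bn)>\lam_2+1$ has $\deg_2\le\lam_2+1+\ell_4(\bp)$. It is zero by Lemma \ref{lem:key}, which proves the third claim.

The terms with $h(\bn)=0$ add up to $\om_0+d\log x_5\wedge\om_1$, where $\om_0,\om_1$ are Laurent forms in $x_4,P,Q,A$. This sum is the invariant part of $\om$ under scaling $x_5$ with those four functions fixed. That action scales $x_3$ inversely, so the sum is Laurent in the second chart too. With $Y=z^\by=x_4^3/A$, we have
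\[
d\log x_5=d\log A-d\log x_3+\frac{Y}{1+Y}\,d\log Y .
\]
Hence $1+Y$ divides $d\log Y\wedge\om_1=\sum_{h(\bn)=0}z^\bn\,\by\wedge\iota_h\theta_\bn$. If the term at $\bm$ is nonzero, then so is the term at $\bm+j\by$ for some $j\neq0$. Maximality of $\bm$ gives $j>0$. But then $\ell_4(\bm+j\by)=\lam_2+2j>\lam_2+1$, a contradiction.
\end{proof}

\begin{Lem}\label{lem:total}
Let $\bm=(0,d,\lam_2,d,\lam_2,d)$ with $d\ge1$. Then neither $e_6$ nor $\bm\wedge e_6$ lies in $\E_\lam(\bm)$.
\end{Lem}

\begin{proof}
By \eqref{eq:mono} we may assume that $\lam_1\ge d$. Then $1$ and $\bm$ lie in $\E_\lam(\bm)$, so $\bm$ is not extremal and $a(\bm)\ne0$ for $a=a_{\lam,\bm}$. As $\iota_a(\bm\wedge e_6)=a(\bm)e_6-a(e_6)\bm$, it is enough to exclude $e_6$.

Suppose that $e_6\in\E_\lam(\bm)$, and let $X$ be as in Lemma \ref{lem:der}. We claim that $X$ kills each $f\in V_\mu$ in the table. In each row, the last entry of $\nu(f)$ equals $\mu_1$. So if $Xf\neq0$, then $\nu(Xf)=\bm+\nu(f)+\bp$ with $\bp<0$, $p_1=0$ and $\wt\bp=0$. Thus
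\[
\bp=k_2(-e_2+e_3-e_4)+k_3\by+k_4(-e_4+e_5-e_6)
\]
for integers $k_j$, of which the first nonzero one is positive. We have $\ell_j(\bm)=\lam_2$ for $2\le j\le5$, so \eqref{eq:fun} gives $\ell_j(\bp)\le u_j$. These inequalities read
\[
k_2-k_3\le u_2,\qquad k_2+2k_3-k_4\le u_3,\qquad -k_2+2k_3+k_4\le u_4,\qquad k_4-k_3\le u_5 .
\]
The middle two give $4k_3\le2$, so $k_3\le0$. If $k_2>0$, the first forces $f=Q$, $k_2=1$ and $k_3=0$. Then the second and fourth contradict each other. Hence $k_2=k_3=0$ and $k_4>0$. This requires $u_4,u_5\ge1$, which holds in no row. The claim follows.

Regard \eqref{eq:rel} as a relation in $V_{(2,1)}\subset R$. Its last term is the product of $A$, $F$ and the element $1\in V_{(1,0)}$. So $X$ kills that element too. But Lemma \ref{lem:der} says that its image has leading term $-x^\bm$, a contradiction.
\end{proof}

\begin{Prop}
$G_\lam(\bm)\le G'_\lam(\bm)$ for all $\bm\in\B(\lam+\rho)$.
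\end{Prop}

\begin{proof}
By Proposition \ref{prop:levi} with $k=1$, we may assume that $m_1=0$ and $s_1\ge0$. By \eqref{eq:tri} we may assume that $s_3=s_4=0$. Then
\begin{equation}\label{eq:onwall}
m_3=m_5,\qquad s_2=m_4-m_2,\qquad s_5=m_4-m_6 .
\end{equation}
We compute the image of the degree-preserving operator $\by\wedge\iota_h$ on $\E^\std_\lam(\bm)$. It is zero if $m_3=0$.

Let $m_3>0$. Then \eqref{eq:onwall} shows that $\Xi\subset\cc^{\supp\bm}$. Put $M=\cc^{\supp\bm}\cap\ker h$ and $\Xi_0=\Xi\cap\ker h$. The image of $\iota_h$ is $\det\Xi_0\wedge\bigwedge M$. Since $h$ takes the values $1,1,0$ on $\xi_{\ell_2},\xi_{\ell_5},\xi_{\ell_6}$,
\[
c=\dim\Xi_0=[s_2=s_5=-1]+[s_6=-1].
\]
The vector $\by$ involves $e_4$, so it is not in $\Xi_0$. It lies in $M$ exactly when $m_4>0$. In either case the image of $\by\wedge\iota_h$ has Poincar\'e polynomial
\[
t^{c+1}(1+t)^{1+[m_2>0]+[m_6>0]-c}=t(1+t)\,\Gamma(\max\{s_2,s_5\},m_2)\,\Gamma(s_6,m_6).
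\]
By Lemma \ref{lem:wall}, this accounts for the first summand of $D$.

If $s_2=s_5=0$ and $m_6>0$, then $\bm$ is as in Lemma \ref{lem:total}. The elements $e_6$ and $\bm\wedge e_6$ lie in $\E_\lam^\std(\bm)\cap\ker\iota_h$ but not in $\E_\lam(\bm)$. This removes a further $t+t^2$ and accounts for the second summand.
\end{proof}

\subsection{Summing the resonant terms}
We use the evaluation \cite[Theorem 5.3]{Les}, with $t=-q^{-1}$. For $\bm\in\B(\lam+\rho)$ it reads
\[
I_\lam(\bm)=\Gamma\big(\tfrac12(s_3+s_4),m_3\big)\,\Gamma(\min\{s_3,s_4\},m_4)\prod_{j\ne3,4}\Gamma(s_j,m_j).
\]
This equals $\prod_j\Gamma(s_j,m_j)$. Indeed, since $s_3-s_4=2(m_5-m_3)$, the two products could differ only if $s_3=-1<s_4$ and $m_4=0$. Then $s_2=-1-m_2$, and both vanish.

Outside $\B(\lam+\rho)$, the integral vanishes unless $m_4>0$ and $s_3=s_4=-2k$ with $k\ge1$. In that case
\begin{equation}\label{eq:out}
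I_\lam(\bm)=(-t)^k(1+t)\prod_{j\ne3,4}\Gamma(s_j,m_j).
\end{equation}
The MV integrals add up to the left side of \eqref{eq:tok} for infinitely many $q$. So the next result shows that $G'$ satisfies \eqref{eq:tok}, and completes the proof of Theorem \ref{thm:g2}. The summation runs along the root strings of Leslie's resonance families \cite[\S\S6--7]{Les}.

\begin{Prop}
In each weight, the sum of the terms \eqref{eq:out} equals the sum of $-t(1+t)\Gamma(s_1,m_1)D(\bm)$ over $\B(\lam+\rho)$.
\end{Prop}

\begin{proof}
Parametrize the points with $s_3=s_4=-2k$ by $k$, $m_1$, $b=m_3=m_5$, $d=m_6$ and $c=m_2-m_6$. Then
\[
m_4=\lam_2+d-b+2k,\quad s_1=\lam_2-c-m_1,\quad s_2=\lam_2-c-b,\quad s_5=\lam_2-b,\quad s_6=\lam_1-d .
\]
The condition $m_4>0$ is automatic when $k\ge1$ and $s_5\ge-1$. The weight depends only on $m_1$, $c$ and $n=b+d+k$. Fix these three numbers. We may assume that $\Gamma(s_1,m_1)\neq0$, so that $\mu=\lam_2-\max\{c,0\}\ge0$.

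Considering the sign of $c$, one checks that
\begin{equation}\label{eq:split}
\Gamma(s_2,m_2)\,\Gamma(s_5,b)=(1+t)^{[m_2>0]}\,\Gamma(\mu-b,b)-t\,[c=0,\ b=\lam_2+1].
\end{equation}
Induction on $b$ gives, for any $\mu\ge0$,
\[
\sum_{k=1}^b(-t)^k\,\Gamma(\mu-b+k,b-k)=-t\,[1\le b\le\mu+1].
\]
Sum the first term of \eqref{eq:split} with $b+k$ fixed, and the second with $d+k$ fixed. The terms \eqref{eq:out} then add up to $-t(1+t)\Gamma(s_1,m_1)\sum D'(b,d)$. Here the sum is over $b+d=n$ with $b,d,c+d\ge0$, and
\[
D'(b,d)=[1\le b\le\mu+1]\,(1+t)^{[m_2>0]}\,\Gamma(\lam_1-d,d)-t\,[c=0,\ b=\lam_2+1,\ 1\le d\le\lam_1+1].
\]

For $k=0$ we have $m_4=\min\{s_2,s_5\}+\max\{m_2,m_6\}$. So such a point lies in $\B(\lam+\rho)$ exactly when $b\le\mu+1$, $d\le\lam_1+1$ and $(c,b,d)\ne(0,\lam_2+1,0)$. Let $D_1,D_2$ be the two summands of $D$, extended by zero outside $\B(\lam+\rho)$. Then
\begin{align*}
D'-D_1&=[c=0,\ b=\lam_2+1,\ 0\le d\le\lam_1],\\
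D_2&=[c=0,\ b=\lam_2,\ 1\le d\le\lam_1+1].
\end{align*}
For the first line, note that $D'=D_1$ unless $c=0$ and $b=\lam_2+1$. In that case the difference is $1$ for $d=0$, and is $\Gamma(\lam_1-d,d)-t$ for $1\le d\le\lam_1+1$. The substitution $(b,d)\mapsto(b-1,d+1)$ now gives $\sum D'=\sum D$.
\end{proof}

\section{The limits of boxing and circling}

We finish by proving Theorem \ref{thm:no}. Let $\be_N=\al_i$ and $\ga_0=\Lam_i-w_0\Lam_i$. Since $\fg$ embeds in $\operatorname{End}V_{\Lam_i}$, the highest root is at most $\ga_0$ in the dominance order. Outside types $A$ and $C$ the highest root is a fundamental weight, while $\ga_0$ is a sum of two fundamental weights. Hence no root is greater than or equal to $\ga_0$.

Say that $f\in V_\mu$ has \emph{depth} $\al$ if it has weight $\mu-w_0\mu-\al$. Call it \emph{shallow} if $\al\in\Phi^+\cup\{0\}$. Every nonzero shallow $f\in V_\mu$ satisfies
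\begin{equation}\label{eq:shallow}
\nu(f)_N=\mu_i .
\end{equation}
Otherwise $\nu(f)\in\B(\mu-\Lam_i)$, which would force $\al\ge\ga_0$.

\begin{Prop}\label{prop:gap}
For every dominant $\kappa$, we have $e_N\notin\E_\kappa(\nu(\Delta_\kappa))$.
\end{Prop}

\begin{proof}
Suppose not, and let $X$ be the derivation of Lemma \ref{lem:der}. It preserves depth. Let $f$ be shallow with $X^pf\ne0$. By \eqref{eq:shallow}, $\nu(X^{j+1}f)<\nu(X^jf)+\nu(\Delta_\kappa)$ for $j<p$. So the $p+1$ elements $\Delta_\kappa^{p-j}X^jf$ are linearly independent. They lie in one weight space of a fixed depth, whose dimension is bounded by Kostant's partition function. Thus $p$ is bounded. By the Leibniz rule, every element of the subalgebra $R'\subset R$ generated by shallow elements is killed by a power of $X$.

The ring $R$ is the multihomogeneous coordinate ring of the flag variety. The locus where the $\Delta_\mu$ do not vanish is a big cell, with coordinates of the form $f/\Delta_\mu$ for shallow $f$. Write the ratio of $1\in V_{\Lam_i}$ to $\Delta_{\Lam_i}$ in these coordinates and clear denominators. For some $\mu$, it follows that $f_0=\Delta_\mu\cdot1\in V_{\mu+\Lam_i}$ lies in $R'$. But by \eqref{eq:shallow}, the factor in Lemma \ref{lem:der} equals $-1$ for each of $f_0,Xf_0,X^2f_0,\dots$. None of them vanishes, which is a contradiction.
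\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:no}]
(a) Put $\kappa=\lam+\Lam_i$ and $\bm=\nu(\Delta_\kappa)\in\B(\lam+\rho)$. We have $L_i=\{m_N\}$. This form is the only one boxed, and its vector is $e_N$. So $e_N\in\E^\std_\lam(\bm)$. By \eqref{eq:mono} and Proposition \ref{prop:gap}, $e_N\notin\E_\lam(\bm)$. Since $G\le G^\std$ everywhere, the standard sum has too large a coefficient of $t$ in the weight of $\bm$.

(b) Suppose that $G'$ exists, and take $\lam=n\rho$. Let $\Sigma_n$ be the set of elements of $\B(\lam+\rho)$ of the weight $2n\rho+\ga_0$ found in (a). Then $\Sigma_n+\one\subset\Sigma_{n+1}$, and $|\Sigma_n|$ is bounded by the partition function of $2\rho-\ga_0$. So these inclusions are eventually equalities. Fix $n$ so large that no element of $\Sigma_n$ has a circled index.

By the proof of (a), $G^\std-G'$ has a positive coefficient of $t$ at some $\bm\in\Sigma_n$. As $G'\ge0$, we get $\dim\Xi\le1$. Two proportional vectors $\xi_\ell$ are equal, since their weights are simple roots. Hence at most one form is boxed at $\bm$.

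Now take $\lam+\rho=j(n+1)\rho$ with $j$ large. Near $j\bm$ there are at least a positive constant times $j^{N-1}$ lattice points with the same pattern as $\bm$. So $\sum(G^\std-G')$, taken over $\B(\lam+\rho)$ and evaluated at $t=1$, grows at least this fast. By \eqref{eq:tok} it equals $\sum(G^\std-G)$, which is $O(j^{N-2})$ by Corollary \ref{cor:count}. This is a contradiction.
\end{proof}

\begin{thebibliography}{GKS16}

\bibitem[BFZ05]{BFZ} A.~Berenstein, S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras III: Upper bounds and double Bruhat cells}, Duke Math. J. 126 (2005), 1--52.

\bibitem[BZ01]{BZ} A.~Berenstein and A.~Zelevinsky, \emph{Tensor product multiplicities, canonical bases and totally positive varieties}, Invent. Math. 143 (2001), 77--128.

\bibitem[Cal02]{Cal} P.~Caldero, \emph{Toric degenerations of Schubert varieties}, Transform. Groups 7 (2002), 51--60.

\bibitem[CS80]{CS} W.~Casselman and J.~Shalika, \emph{The unramified principal series of $p$-adic groups II: The Whittaker function}, Compositio Math. 41 (1980), 207--231.

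\bibitem[Dan78]{Dan} V.~I.~Danilov, \emph{The geometry of toric varieties}, Russian Math. Surveys 33 (1978), 97--154.

\bibitem[DeF18]{DeF} M.~DeFranco, \emph{On a conjecture about an analogue of Tokuyama's theorem for $G_2$}, arXiv:1806.09515.

\bibitem[ElL16]{ElLu} B.~Elek and J.-H.~Lu, \emph{Bott--Samelson varieties and Poisson Ore extensions}, arXiv:1601.00047.

\bibitem[EvL97]{EL} S.~Evens and J.-H.~Lu, \emph{Poisson harmonic forms, Kostant harmonic forms, and the $S^1$-equivariant cohomology of $K/T$}, arXiv:dg-ga/9711019.

\bibitem[FGG15]{FGG} H.~Friedlander, L.~Gaudet and P.~E.~Gunnells, \emph{Crystal graphs, Tokuyama's theorem, and the Gindikin--Karpelevi\v c formula for $G_2$}, J. Algebraic Combin. 41 (2015), 1089--1102.

\bibitem[FZ16]{FZ} S.~Friedberg and L.~Zhang, \emph{Tokuyama-type formulas for characters of type $B$}, Israel J. Math. 216 (2016), 617--655.

\bibitem[GKS16]{GKS} V.~Genz, G.~Koshevoy and B.~Schumann, \emph{Combinatorics of canonical bases revisited: Type $A$}, arXiv:1611.03465.

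\bibitem[HK02]{HK} A.~M.~Hamel and R.~C.~King, \emph{Symplectic shifted tableaux and deformations of Weyl's denominator formula for $sp(2n)$}, J. Algebraic Combin. 16 (2002), 269--300.

\bibitem[Kam10]{Kam} J.~Kamnitzer, \emph{Mirkovi\'c--Vilonen cycles and polytopes}, Ann. of Math. 171 (2010), 245--294.

\bibitem[Kas93]{Kas} M.~Kashiwara, \emph{Global crystal bases of quantum groups}, Duke Math. J. 69 (1993), 455--485.

\bibitem[KL11]{KL} H.~H.~Kim and K.-H.~Lee, \emph{Representation theory of $p$-adic groups and canonical bases}, Adv. Math. 227 (2011), 945--961.

\bibitem[Kim12]{Kim} Y.~Kimura, \emph{Quantum unipotent subgroup and dual canonical basis}, Kyoto J. Math. 52 (2012), 277--331; arXiv:1010.4242.

\bibitem[Kos61]{Kos} B.~Kostant, \emph{Lie algebra cohomology and the generalized Borel--Weil theorem}, Ann. of Math. 74 (1961), 329--387.

\bibitem[Les18]{Les} S.~Leslie, \emph{Resonant Mirkovi\'c--Vilonen polytopes and formulas for highest-weight characters}, arXiv:1808.10508.

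\bibitem[Lu96]{Lu} J.-H.~Lu, \emph{Coordinates on Schubert cells, Kostant's harmonic forms, and the Bruhat--Poisson structure on $G/B$}, arXiv:dg-ga/9610009.

\bibitem[Lus10]{Lus} G.~Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 2010.

\bibitem[McN11]{McN} P.~J.~McNamara, \emph{Metaplectic Whittaker functions and crystal bases}, Duke Math. J. 156 (2011), 1--31.

\bibitem[Rei97]{Rei} M.~Reineke, \emph{On the coloured graph structure of Lusztig's canonical basis}, Math. Ann. 307 (1997), 705--723.

\bibitem[Tok88]{Tok} T.~Tokuyama, \emph{A generating function of strict Gelfand patterns and some formulas on characters of general linear groups}, J. Math. Soc. Japan 40 (1988), 671--685.

\bibitem[Zel12]{Zel} S.~Zelikson, \emph{On crystal operators in Lusztig's parametrizations and string cone defining inequalities}, arXiv:1203.3700.

\end{thebibliography}

\end{document}
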